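\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\Large\bf Maximal Local Time of Brownian Motion\\[2mm]
and Random Walk on Convex Surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\it Abstract}: In every dimension, Brownian local time exists
simultaneously on the boundaries of all convex sets, and it is a bounded,
H\"older continuous function of the set. For $n$ steps of simple random walk,
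the largest number of visits to the boundary of a convex set has order
$\sqrt n$, as for a single hyperplane.

\bigskip
\noindent AMS 2020 Subject Classification: Primary 60J55; Secondary 60J65,
60G50, 60F15, 52A20.

\bigskip
\noindent Keywords: maximal local time, Brownian motion, random walk, convex
surface, invariance principle.

\section{Introduction and main results}

Let $\{W(t)\}_{t\ge0}$ be a standard Brownian motion in $\R^d$, $d\ge2$, with
$W(0)=0$. Let $\cK$ be the family of nonempty compact convex subsets of $\R^d$,
with the Hausdorff distance $d_H$. For $K\in\cK$ and $\ep>0$ put
\begin{equation}
A(K,t,\ep):=\frac1\ep\int_0^t\one\{0<\dist(W(s),K)\le\ep\}\,ds .
\end{equation}
The local time on the surface of $K$ and the maximal local time are
\begin{equation}\label{defL}
L(K,t):=\lim_{\ep\to0}A(K,t,\ep),\qquad L^*(t):=\sup_{K\in\cK}L(K,t).
\end{equation}
For a fixed $K$ with interior points, $L(K,t)$ is the usual local time on
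$\partial K$. But $\cK$ is infinite dimensional, and in the supremum $K$ may be
fitted to the path. So it is not clear that the limit exists for all $K$ at once,
nor that $L^*(t)$ is finite. We prove both statements in every dimension,
together with their analogues for random walk.

\bigskip
\noindent{\bf 1.1 Brownian motion.}

\medskip
\noindent On the line a convex surface has at most two points, and the answer
is classical.

\bigskip
\noindent{\bf Theorem A} (Trotter \cite{T58}) {\it The local time of linear
Brownian motion has a version that is jointly continuous in time and level.}

\bigskip
\noindent Hyperplanes can be treated in any dimension.

\bigskip
\noindent{\bf Theorem B} (Bass \cite{B84}) {\it The local time of $u\cdot W$ at
level $y$ has a version that is jointly continuous in time, in $y$, and in the
unit vector $u$.}

\bigskip
For larger families of curves and surfaces, sufficient conditions for continuity
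were found by Bass and Khoshnevisan \cite{BK92}, who also proved uniform
invariance principles, and by Marcus and Rosen \cite{MR96}. The former are stated
in terms of metric entropy, the latter in terms of an associated Gaussian chaos.
The entropy of convex surfaces is large: for the convex subsets of a ball it has
order $\ep^{-(d-1)/2}$ (Dudley \cite{D74}, Bronshtein \cite{Br76}). Moving a
surface by $\ep$ changes its local time by about $\sqrt\ep$, so for $d\ge3$ the
entropy integral would diverge even if the increments were Gaussian. These
criteria thus leave open whether Theorem B extends to convex surfaces. We have not
seen the question printed as a conjecture, and we know of no earlier answer in any
dimension $d\ge2$.

The closest result beyond the reach of entropy bounds concerns space-time curves.

\bigskip
\noindent{\bf Theorem C} (Bass and Burdzy \cite{BB01,BB23}) {\it Let
$1/2<\alpha\le1$. The local time of linear Brownian motion on the graph of
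$f:[0,1]\to\R$ has a version that is bounded and continuous on the unit ball of
the H\"older space of order $\alpha$, taken with the uniform distance.}

\bigskip
\noindent On small scales these curves are flatter than the path, uniformly and by
a power of the scale. Convex surfaces have no such uniform flatness. Their edges
and corners may be dense, and may be placed on the path. Our main result is that
this does no harm.

\begin{theorem}\label{main}
For every $d\ge2$ there are a constant $b=b(d)\in(0,1)$ and a finite random
variable $Z$ such that the following holds almost surely. The limit in
\eqref{defL} exists for all $K\in\cK$ and all $t\ge0$. Moreover, for all
$K,K'\in\cK$, $s,t\in[0,1]$ and $0<\ep\le1$,
\begin{align}
|A(K,t,\ep)-L(K,t)|&\le Z\ep^{b},\label{rate}\\
|L(K,t)-L(K',s)|&\le Z\big(d_H(K,K')+|t-s|\big)^{b/2}.\label{holder}
\end{align}
In particular, $L^*(t)<\infty$ for all $t$.
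\end{theorem}

The maximum has Gaussian tails, as does the local time on one hyperplane.

\begin{theorem}\label{tail}
There are $c,C>0$, depending only on $d$, such that
\[
\PP\big(L^*(t)\ge x\sqrt t\,\big)\le Ce^{-cx^2},\qquad t,x>0 .
\]
\end{theorem}

On the line, boundedness of local time can also be expressed through convex
functions: $\int_0^1f''(W(s))\,ds$ is bounded over all smooth convex $f$ with
$|f'|\le1$. This form of Theorem A fails in higher dimension.

\begin{theorem}\label{func}
For $d\ge2$, almost surely
\[
\sup\Big\{\int_0^1\Delta f(W(s))\,ds:\ f\in C^\infty(\R^d)\text{ convex},\
|\nabla f|\le1\Big\}=\infty .
\]
\end{theorem}

\medskip
\noindent{\bf 1.2 Random walk.}

\medskip
\noindent Let $S_0=0$ and $S_n=X_1+\dots+X_n$, where the $X_i$ are i.i.d.\ vectors
in $\R^d$. Put
\begin{equation}
\xi(K,w,n):=\#\{0\le k<n:\ 0<\dist(S_k,K)\le w\}.
\end{equation}
Our invariance principle is uniform over $\cK$. It applies to shells of bounded
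width, which are thinner than the error in the strong approximation of the walk.

\begin{theorem}\label{inv}
Suppose that $X_1$ has mean zero and identity covariance matrix, and that
$|X_1|\le R$. Then there are $c>0$ and a coupling of $S$ and $W$ such that, with
probability tending to one as $n\to\infty$,
\[
|\xi(K,w,n)-wL(K,n)|\le(2R+1)L(K,n)+wn^{1/2-c}
\]
for all $K\in\cK$ and all $1\le w\le\log n$.
\end{theorem}

\begin{corollary}\label{cor}
Under the same conditions, if $w_n\to\infty$ and $w_n\le\log n$, then
$\max_{K\in\cK}\xi(K,w_n,n)/(w_n\sqrt n)$ converges in distribution to $L^*(1)$.
\end{corollary}

Now let $S$ be the simple symmetric random walk on $\Z^d$. Its visits to a
coordinate hyperplane are the zeros of a one-dimensional walk, so they obey the
following law.

\bigskip
\noindent{\bf Theorem D} (Kesten \cite{K65}) {\it If $\xi_0(n)$ is the number of
$k<n$ for which the first coordinate of $S_k$ is zero, then}
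\[
\limsup_{n\to\infty}\frac{\xi_0(n)}{\sqrt{n\log\log n}}=\sqrt{2d}\qquad a.s.
\]

The lattice boundary of $K\subset\R^d$ consists of the points of
$\Z^d\setminus K$ that have a lattice neighbour in $K$. Let $\xi^*(n)$ be the
maximum, over all convex sets $K$, of the number of $k<n$ for which $S_k$ is on
the lattice boundary of $K$. In particular, the first $n$ steps enter no convex set
more than $\xi^*(n)$ times.

\begin{theorem}\label{srw}
For every $d\ge2$ there are constants $c,C,c_d\in(0,\infty)$ such that, for all
$n\ge1$ and $x>0$,
\[
c\sqrt n\le\EE\,\xi^*(n)\le C\sqrt n,\qquad
\PP\big(\xi^*(n)\ge x\sqrt n\,\big)\le Ce^{-cx^2},
\]
and
\[
\limsup_{n\to\infty}\frac{\xi^*(n)}{\sqrt{n\log\log n}}=c_d\qquad a.s.
\]
\end{theorem}

Section 2 collects the tools. The main one says that the path spends very little
time near the places where a convex surface is not flat, whichever surface is
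chosen. Theorems \ref{main}--\ref{func} are proved in Section 3, and the results on
random walk in Section 4. Section 5 gives one more consequence and some questions.
We write $B(z,r)$ for a closed ball and $\|\cdot\|_p$ for the norm in $L^p(\PP)$.
Probability spaces are complete. The letters $c,C$ stand for positive constants and
$Z$ for an almost surely finite random variable; they need not be the same at each
occurrence.

\section{Preliminary facts and lemmas}

\noindent{\bf Fact 1.} (L\'evy; see \cite{RY99}, Chapter I) {\it Almost surely,
for all small $\tau$ and all $s,t\in[0,1]$ with $|t-s|\le\tau$, we have
$|W(t)-W(s)|\le C\sqrt{\tau\log(1/\tau)}$.}

\bigskip
\noindent{\bf Fact 2.} (Zaitsev \cite{Z98}) {\it A random walk with bounded steps
of mean zero and identity covariance can be coupled with $W$ so that
$|S_n-W(n)|=O(\log n)$ almost surely.}

\bigskip
\noindent{\bf Fact 3.} (Brenier, McCann; see \cite{V03}, Theorems 2.12 and 4.8)
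{\it Let $U\subset\R^d$ be bounded, open and nonempty. There is a $1$-Lipschitz
convex function $f$ on $\R^d$ whose pointwise Hessian satisfies
$\det D^2f={\rm vol}(B(0,1))/{\rm vol}(U)$ almost everywhere in $U$.}

\bigskip
\noindent Here $\nabla f$ is the optimal transport map from the uniform
distribution on $U$ to that on $B(0,1)$, and $f$ is extended outside $U$ as the
supremum of its tangent planes over $U$.

We shall use Theorem B in a quantitative form. The proof is the standard one.

\begin{lemma}\label{hyp}
There is a random variable $V$ with all moments finite such that, almost surely,
for every unit vector $u$ the occupation measure of $u\cdot W$ on $[0,1]$ has a
density $\ell(u,\cdot)$ with
\[
\ell(u,y)\le V,\qquad|\ell(u,y)-\ell(u,y')|\le V|y-y'|^{1/4},\qquad y,y'\in\R .
\]
\end{lemma}

\noindent{\bf Proof:} For fixed $u$ and $y$, Tanaka's formula reads
\[
\tfrac12\ell(u,y)=(u\cdot W(1)-y)^+-(-y)^+-\int_0^1\one\{u\cdot W>y\}\,u\cdot dW .
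\]
Let $M=\max_{s\le1}|W(s)|$ and $D=|y-y'|+M|u-u'|$. The indicators for $(u,y)$ and
$(u',y')$ differ only when $|u\cdot W-y|\le D$, and this happens for a time at most
$2D\sup_v\ell(u,v)$. Both $M$ and $\sup_v\ell(u,v)$ have all moments (\cite{RY99},
Chapter XI). By the Burkholder--Davis--Gundy inequality,
\[
\|\ell(u,y)-\ell(u',y')\|_p\le C_p(|u-u'|+|y-y'|)^{1/2},\qquad|y-y'|\le1,\ p\ge2 .
\]
Kolmogorov's criterion gives a version continuous in $(u,y)$. Its H\"older
constants $V_i$ of order $1/4$ on $\{|u|=1\}\times[i,i+1]$ satisfy
$\sup_i\|V_i\|_p<\infty$ for all $p$. The occupation formula holds for a countable
dense set of $u$, hence for all $u$ by continuity. As $\ell(u,y)=0$ for $|y|>M$,
we may take $V=\sum_iV_i\one\{|i|\le M+1\}$. $\Box$

\bigskip
For $F\subset\R^d$ let
\[
T(F,\rho,t):=\int_0^t\one\{\dist(W(s),F)<\rho\}\,ds,\qquad
T(F,\rho):=T(F,\rho,1).
\]
This is a lower semicontinuous function of the path and of $t$, so its supremum over
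any family of sets $F$ is measurable.

Let $0<\gamma<1/2$. For a word $\omega=(\omega_1,\dots,\omega_n)\in\{0,1,2\}^n$ put
$|\omega|=\omega_1+\dots+\omega_n$. Call $F$ {\it $\omega$-thin} if, for every
$k\le n$ and every $z\in\R^d$, the set $F\cap B(z,2\gamma^{k-1})$ lies within
distance $\gamma^k$ of some affine subspace of codimension $\omega_k$. The letter
$0$ imposes no condition.

The next lemma bounds the time spent near all thin sets at once. Its proof counts
the returns to a subspace by projecting onto the orthogonal complement, and restarts
the path at each return. For fixed subspaces this is done in Cs\'aki, F\"oldes and
R\'ev\'esz \cite{CFR05}. Counting, scale by scale, only the boxes which the path
meets is the method of \cite{BB01} and of Angel, Balka and Peres \cite{ABP17}.

\begin{lemma}\label{thin}
For every $\kappa>0$ there are $\gamma\in(0,1/2)$ and an almost surely finite $Z$
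such that
\[
T(F,\gamma^n)\le Z\,3^{-n}\gamma^{|\omega|-\kappa n}
\]
for all $n\ge0$, all $\omega\in\{0,1,2\}^n$ and all $\omega$-thin sets $F$.
\end{lemma}

\noindent{\bf Proof:} In this proof $C$ depends only on $d$. Let $\sigma$ be the
hitting time of the unit sphere. For an affine subspace $P$ of codimension
$j\in\{0,1,2\}$ put $t_0=0$ and
\[
s_i:=\inf\{t\ge t_{i-1}:\dist(W(t),P)\le3\gamma\},\qquad
t_i:=\inf\{t\ge s_i:|W(t)-W(s_i)|=\gamma\}.
\]
Let $N$ be the number of $i\ge1$ with $s_i\le\sigma$.

For the moment let $W$ start anywhere in $B(0,1)$. If $s_i\le\sigma$, then during
$[s_i,t_i]$ the path is within $4\gamma$ of $P$ and has not yet left $B(0,2)$. Given
the past at time $s_i$, the mean of $t_i-s_i$ is $\gamma^2/d$. Hence
$(\gamma^2/d)\,\EE N$ is at most the mean time spent within $4\gamma$ of $P$ before
leaving $B(0,2)$. This mean time is at most $C\gamma^j\log(1/\gamma)$. For $j=0$
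that is clear. For $j=1,2$, project onto the orthogonal complement of $P$ and use the
Green function of a $j$-dimensional ball of radius $2$, which is bounded for $j=1$
and has a logarithmic singularity for $j=2$.

By Markov's inequality there is an integer $m\le C\gamma^{j-2}\log(1/\gamma)$ with
$\PP(N>m)\le1/2$ for all these starting points. The strong Markov property gives
$\PP(N>im)\le2^{-i}$. Therefore, for $p\ge1$,
\begin{equation}\label{returns}
\sum_{i\ge1}\PP(s_i\le\sigma)^{1/p}\le Cp\,\gamma^{j-2}\log(1/\gamma).
\end{equation}

Now let $W(0)=0$, and for a word $\omega$ of length $n$ put
\[
Y_\omega:=\sup\{T(F,\gamma^n,\sigma):F\text{ is $\omega$-thin}\}.
\]
For the empty word, $Y_\omega=\sigma$. Let $n\ge1$ and $\omega=(j,\omega')$.
Describing a subspace by $j$ orthonormal vectors and $j$ real numbers, we find a
deterministic family $\mathcal P$ of at most $C\gamma^{-2d-2}$ subspaces of
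codimension $j$ with the following property: for every $\omega$-thin $F$, the set
$F\cap B(0,2)$ lies within $2\gamma$ of some $P\in\mathcal P$.

Take such $F$ and $P$. If $s\le\sigma$ and $\dist(W(s),F)<\gamma^n$, then
$\dist(W(s),P)\le3\gamma$, so $s$ lies in one of the intervals $[s_i,t_i]$ belonging
to $P$, with $s_i\le\sigma$. Every translate of $\gamma^{-1}F$ is $\omega'$-thin. By
Brownian scaling,
\[
Y_\omega\le\gamma^2\max_{P\in\mathcal P}\sum_{i\ge1}\one\{s_i\le\sigma\}\,
Y^{P,i}_{\omega'},
\]
where $Y^{P,i}_{\omega'}$ is $Y_{\omega'}$ computed for the path
$\gamma^{-1}(W(s_i+\gamma^2\,\cdot\,)-W(s_i))$. This variable has the law of
$Y_{\omega'}$ and is independent of $\{s_i\le\sigma\}$. Bound the $p$-th power of the
maximum by the sum of the $p$-th powers. Minkowski's inequality and \eqref{returns}
then give
\begin{equation}\label{rec}
\|Y_\omega\|_p\le Cp\,\gamma^{-(2d+2)/p}\log(1/\gamma)\,\gamma^{j}\,
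\|Y_{\omega'}\|_p .
\end{equation}
Choose $p\ge1$ with $(2d+2)/p\le\kappa/2$. Then choose $\gamma$ so small that the
factor in front of $\gamma^j$ in \eqref{rec} is at most $\gamma^{-\kappa}/18$. By
induction,
\[
\EE Y_\omega\le\|\sigma\|_p\,18^{-n}\gamma^{|\omega|-\kappa n}.
\]

Finally, cut the path at the successive times when it has moved by distance $1$. The
mean number of pieces starting before time $1$ is finite. By the strong Markov
property, $\EE\sup_FT(F,\gamma^n)\le C\,\EE Y_\omega$, where the supremum is over the
$\omega$-thin sets. There are $3^n$ words of length $n$, so
\[
Z:=\sum_{n\ge0}\ \sum_{\omega\in\{0,1,2\}^n}3^n\gamma^{\kappa n-|\omega|}
\sup_FT(F,\gamma^n)
\]
has finite mean. $\Box$

\bigskip
We next split a convex graph into thin sets. The scheme is that of quantitative
stratification (Cheeger and Naber \cite{CN13}): a monotone quantity is nearly
constant at most scales, and the points where it is nearly constant lie near a
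subspace. We use relative changes of this quantity. This is what lets us reach points
whose flatness is a power of the scale.

For a convex $g:\R^{d-1}\to\R$ let $\Gamma_g\subset\R^d$ be its graph, and put
\[
\beta_g(x,r):=\frac1{{\rm vol}(B(0,1))}\int_{B(0,1)}\frac{g(x+rv)-g(x)}r\,dv ,
\]
the ball being that of $\R^{d-1}$. This is nondecreasing in $r$, and it does not change
when an affine function is added to $g$. If $p$ is a subgradient of $g$ at $x$, then
\begin{equation}\label{flat}
0\le g(x')-g(x)-p\cdot(x'-x)\le2^{d-1}r\beta_g(x,r),\qquad|x'-x|\le r/2 .
\end{equation}
Indeed, the middle expression is a nonnegative convex function of $x'$ with mean
$r\beta_g(x,r)$ over $B(x,r)$, and its value at $x'$ is at most its mean over
$B(x',r/2)$.

Let $\cG$ be the class of $1$-Lipschitz convex functions on $\R^{d-1}$. For $g\in\cG$
we have $0\le\beta_g\le1$. Given $0<\delta<1/2$, call the point $(x,g(x))$
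{\it $\delta$-conical at scale $r$} if
\[
\beta_g(x,\delta r)>(1-\delta)\,\beta_g(x,r/\delta).
\]

\begin{lemma}\label{cone}
For every $\gamma>0$ the following holds for all sufficiently small $\delta$. Let
$g\in\cG$ and $r>0$. If $F\subset\Gamma_g$ has diameter at most $r$ and all its points
are $\delta$-conical at scale $r$, then $F$ lies within distance $\gamma r/4$ of an
affine subspace of codimension $2$.
\end{lemma}

\noindent{\bf Proof:} Suppose that $g_k,F_k$ are counterexamples with $\delta_k\to0$.
After scaling and translation, $r=1$ and $0\in F_k$. Let $p_k$ be a subgradient of
$g_k$ at $0$. Put $b_k=\beta_{g_k}(0,1)\in(0,1]$ and
\[
G_k(x):=\frac{g_k(x)-p_k\cdot x}{b_k}\ge0 .
\]
Since $0$ is $\delta_k$-conical, $\beta_{G_k}(0,s)\to1$ for every $s>0$. By
\eqref{flat} the $G_k$ are locally uniformly bounded. Along a subsequence they converge
locally uniformly to a convex $G\ge0$, with $G(0)=0$ and $\beta_G(0,s)=1$ for all $s$.

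Let $x$ be a limit point of a sequence $x_k$ with $(x_k,g_k(x_k))\in F_k$. Passing to
the limit in the definition of a conical point, we see that $\beta_G(x,s)$ does not
depend on $s$. The difference quotients of $G$ are continuous in $v$ and nondecreasing
in $s$, so
\[
G(x+v)-G(x)=\frac{G(x+sv)-G(x)}s\qquad\text{for all }v\in\R^{d-1},\ s>0 .
\]
The case $x=0$ shows that $G$ is positively homogeneous. Letting $s\to\infty$ then gives
$G(x+v)=G(x)+G(v)$. Take $v=-x$. As $G\ge0$, we get $G(x)=G(-x)=0$.

Choose a subgradient $q$ of $G$ at a point where $G>0$. By homogeneity, $q\ne0$ and
$G(v)\ge q\cdot v$ for all $v$. Hence every limit point $x$ as above has $q\cdot x=0$
and $G(x)=0$. It follows that $q\cdot x\to0$ and
$g_k(x)-p_k\cdot x=b_kG_k(x)\to0$, uniformly over $(x,g_k(x))\in F_k$. Since
$|p_k|\le1$, the largest distance of a point of $F_k$ from the subspace
$\{(x,p_k\cdot x):q\cdot x=0\}$ tends to zero. This subspace has codimension $2$, a
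contradiction. $\Box$

\bigskip
For $a>0$, define the part of $\Gamma_g$ which is not flat at scale $\rho$ by
\[
\Sigma_g(\rho,a):=\{(x,g(x)):\beta_g(x,\rho)>\rho^a\}.
\]

\begin{lemma}\label{time}
For every $\kappa\in(0,1)$ there are $a\in(0,1)$ and an almost surely finite $Z$ such
that, for all $g\in\cG$ and $0<\rho\le1$,
\[
T(\Gamma_g,\rho)\le Z\rho^{1-\kappa},\qquad
T(\Sigma_g(\rho,a),\rho)\le Z\rho^{2-\kappa}.
\]
\end{lemma}

\noindent{\bf Proof:} Take $\gamma$ from Lemma \ref{thin}, applied with $\kappa/2$.
Take $\delta\le2^{-d-2}\gamma$ for which Lemma \ref{cone} holds, and an integer $m$ with
$\gamma^m\le\delta^2$. Constants may now depend on these choices. Define $n$ by
$\gamma^{n+1}<\rho\le\gamma^n$. We may assume $n\ge1$. Put $r_k=4\gamma^{k-1}$, and give
each point $(x,g(x))$ a word of length $n$ by the rule
\[
\omega_k:=\begin{cases}
2&\text{if the point is $\delta$-conical at scale $r_k$,}\\
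1&\text{if it is not, and }\beta_g(x,2r_k)\le\delta,\\
0&\text{otherwise.}
\end{cases}
\]
The set $F_\omega$ of points with word $\omega$ is $\omega$-thin. Indeed,
$F_\omega\cap B(z,2\gamma^{k-1})$ has diameter at most $r_k$, and
$\gamma^k=\gamma r_k/4$. If $\omega_k=2$, apply Lemma \ref{cone}. If $\omega_k=1$,
apply \eqref{flat} with $r=2r_k$ at any point of this set. It puts the set within
$2^d\delta r_k\le\gamma^k$ of a hyperplane.

Let $N_j$ be the number of $k\le j$ with $\omega_k\ne2$. We claim that
\begin{equation}\label{decay}
\beta_g(x,2r_j)\le(1-\delta)^{N_j/m-1},\qquad1\le j\le n .
\end{equation}
At least $N_j/m-1$ of these indices are at most $j-m$ and lie in one residue class
modulo $m$. The corresponding intervals $[\delta r_k,r_k/\delta]$ have disjoint
interiors and lie above $2r_j$. In passing down each of them, $\beta_g(x,\cdot)$ is
multiplied by at most $1-\delta$. Since it is monotone and at most $1$, \eqref{decay}
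follows.

If $\omega$ contains a zero, apply \eqref{decay} to the last $j$ with $\omega_j=0$. The
left side exceeds $\delta$, so $N_j\le C$. Thus every word that occurs has
$|\omega|\ge n-C$.

For a point of $\Sigma_g(\rho,a)$, apply \eqref{decay} with $j=n$. The left side
exceeds $\gamma^{a(n+1)}$, so
\[
N_n\le m+\frac{am\log(1/\gamma)}\delta\,(n+1).
\]
Choose $a$ so that the coefficient of $n+1$ is at most $\kappa/4$. The word of such a
point then has $|\omega|\ge2(n-N_n)\ge(2-\kappa/2)n-C$.

Both estimates follow on summing the bound of Lemma \ref{thin} for
$T(F_\omega,\gamma^n)$ over the at most $3^n$ words concerned. $\Box$

\bigskip
It remains to pass from convex sets to graphs. For a nonempty closed convex set $K$ let
$h_K(v)=\sup_{z\in K}z\cdot v$. For $z\notin K$ let $\nu_K(z)$ be the unit vector
pointing to $z$ from the nearest point of $K$. Fix a finite set $\mathcal E$ of unit
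vectors, and nonnegative Lipschitz functions $\chi_e$, $e\in\mathcal E$, on the unit
sphere such that $\sum_e\chi_e=1$ and $\chi_e(u)=0$ when $u\cdot e<0.9$. For $K\in\cK$
put
\[
K_e:=\{z:\ z\cdot u\le h_K(u)\text{ for all unit vectors $u$ with }
u\cdot e\ge1/\sqrt2\}.
\]
In orthonormal coordinates with last basis vector $-e$, the set $K_e$ is the epigraph of
a function in $\cG$. We fix one such coordinate system for each $e$. By rotation
invariance, Lemma \ref{time} holds in each of them with the same $a$.

\begin{lemma}\label{caps}
For all $K\in\cK$, $z\in\R^d$ and $\ep>0$,
\[
\one\{0<\dist(z,K)\le\ep\}=\sum_{e\in\mathcal E}\chi_e(\nu_{K_e}(z))\,
\one\{0<\dist(z,K_e)\le\ep\}.
\]
\end{lemma}

\noindent{\bf Proof:} For any nonempty closed convex $K$, the maximum of the concave
function $v\mapsto z\cdot v-h_K(v)$ on $B(0,1)$ is $\dist(z,K)$. If it is positive, it
is attained only at $\nu_K(z)$. Let $u$ be a unit vector with $\chi_e(u)>0$. Since
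$K\subset K_e$, the definition of $K_e$ gives $h_K=h_{K_e}$ in a neighbourhood of $u$. A
local maximum of a concave function is global. Hence we have $z\notin K$ and
$\nu_K(z)=u$ if and only if $z\notin K_e$ and $\nu_{K_e}(z)=u$, and in that case
$\dist(z,K)=\dist(z,K_e)$. So $K_e$ may be replaced by $K$ in each term on the right.
$\Box$

\section{Proofs of the results on Brownian motion}

\noindent{\bf Proof of Theorem \ref{main}.} We approximate $A(K,t,\ep)$, for a whole
range of $\ep$, by one sum of local times on tangent hyperplanes.

Let $a$ be the exponent given by Lemma \ref{time} for $\kappa=1/2$. In this section and
the next,
\[
\eta:=a/8,\qquad\kappa:=\eta/100,\qquad\rho:=2^{-j},\qquad\tau:=\rho^2/j^2,
\]
where $j$ is a large integer. Cut $[0,1)$ into the intervals $I=[i\tau,(i+1)\tau)$. Let
$\ell_I(u,\cdot)$ be the occupation density of $u\cdot W$ on $I$. Let $\Omega_j$ be the
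event that the following three statements hold.
\begin{itemize}
\item[(i)] For every $I$, the diameter of $W(I)$ is at most $\rho$.
\item[(ii)] For all $I,u,y,y'$,
\[
\ell_I(u,y)\le\rho^{1-\kappa},\qquad
|\ell_I(u,y)-\ell_I(u,y')|\le\rho^{1-\kappa}\big(|y-y'|/\rho\big)^{1/4}.
\]
\item[(iii)] For all $g\in\cG$, in the coordinates of every $e\in\mathcal E$,
\[
T(\Gamma_g,8\rho)\le\tau\rho^{-1-\kappa},\qquad
T(\Sigma_g(8\rho,a),8\rho)\le\rho^{7/5}.
\]
\end{itemize}
Almost surely $\Omega_j$ occurs for all large $j$. For (i), use Fact 1. For (ii), apply
Lemma \ref{hyp} to each of the $1/\tau$ rescaled pieces of the path. By Markov's
inequality and the Borel--Cantelli lemma, the resulting copies of $V$ are eventually all
at most $\rho^{-\kappa}$. For (iii), use the first bound of Lemma \ref{time} with
$\kappa/2$ and the second with $1/2$.

Suppose now that $\Omega_j$ occurs and that $j$ exceeds a suitable constant. Constants
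below depend only on $d$. Fix $K\in\cK$ and $e\in\mathcal E$, and let $K_e$ be the
epigraph of $g$. Call $I$ {\it active} if some point of $W(I)$ is within $\rho$ of a
point of $\Gamma_g$. In that case choose such a point $z_I=(x_I,g(x_I))$. Then
$W(I)\subset B(z_I,2\rho)$ by (i). Call an active interval {\it sharp} if
$z_I\in\Sigma_g(8\rho,a)$, and {\it flat} otherwise. By (iii),
\begin{equation}\label{count}
\#\{\text{active }I\}\le\rho^{-1-\kappa},\qquad
\tau\cdot\#\{\text{sharp }I\}\le\rho^{7/5}.
\end{equation}

Let $I$ be flat. Take a subgradient $p$ of $g$ at $x_I$ and put
\[
u_I:=\frac{(p,-1)}{\sqrt{1+|p|^2}},\qquad y_I:=u_I\cdot z_I,\qquad
\theta:=2^{d-1}(8\rho)^{1+a}.
\]
By \eqref{flat}, the function $G(x)=g(x)-g(x_I)-p\cdot(x-x_I)$ lies between $0$ and
$\theta$ on $B(x_I,4\rho)$. We claim that, for $z\in B(z_I,3\rho)$,
\begin{gather}
(u_I\cdot z-y_I)^+\le\dist(z,K_e)\le(u_I\cdot z-y_I+\theta)^+,\label{sandwich}\\
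|\nu_{K_e}(z)-u_I|\le\theta/\rho\qquad\text{if }z\notin K_e.\label{normal}
\end{gather}
The lower bound in \eqref{sandwich} holds because
$K_e\subset\{z':u_I\cdot z'\le y_I\}$. For the upper bound, note that every
$z'\in B(z_I,4\rho)$ with $u_I\cdot z'\le y_I-\theta$ belongs to $K_e$. As
$\theta\le\rho$, this applies to $z'=z-(u_I\cdot z-y_I+\theta)^+u_I$.

For \eqref{normal}, the point $(x',g(x'))$ of $K_e$ nearest to $z$ lies in
$B(z_I,3\rho)$, because projection onto a convex set is $1$-Lipschitz. We have
$\nu_{K_e}(z)=(q,-1)/\sqrt{1+|q|^2}$ for a subgradient $q$ of $g$ at $x'$. Moving from
$x'$ by distance $\rho$ in the direction of $q-p$ raises $G$ by at least $\rho|q-p|$.
Thus $|q-p|\le\theta/\rho$, which gives \eqref{normal}.

Now let
\begin{equation}\label{range}
\rho^{1+2\eta}\le\ep\le\rho^{1+\eta}.
\end{equation}
Then $\theta/\ep\le C\rho^{6\eta}\le1$. By \eqref{sandwich}, the time in $I$ for which
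$0<\dist(W,K_e)\le\ep$ lies between the integrals of $\ell_I(u_I,\cdot)$ over
$[y_I,y_I+\ep-\theta]$ and over $[y_I-\theta,y_I+\ep]$. Together with (ii) and
\eqref{normal}, this gives
\begin{multline*}
\Big|\frac1\ep\int_I\chi_e(\nu_{K_e}(W))\,\one\{0<\dist(W,K_e)\le\ep\}\,ds
-\chi_e(u_I)\ell_I(u_I,y_I)\Big|\\
\le C\rho^{1-\kappa}\Big(\frac\theta\rho+\frac\theta\ep
+\Big(\frac\ep\rho\Big)^{1/4}\Big)\le C\rho^{1-\kappa+\eta/4}.
\end{multline*}

Define
\[
\Lambda_j(K,t):=\sum_{e\in\mathcal E}\ \sum_{I\subset[0,t]\text{ flat for }K_e}
\chi_e(u_I)\,\ell_I(u_I,y_I),\qquad0\le t\le1 ,
\]
which does not depend on $\ep$. Expand $A(K,t,\ep)$ by Lemma \ref{caps}. Inactive
intervals contribute nothing, since $\ep\le\rho$. By \eqref{count}, the errors from the
flat intervals add up to at most $C\rho^{\eta/4-2\kappa}$, and the sharp intervals
contribute at most $C\rho^{7/5}/\ep\le C\rho^{2/5-2\eta}$. The interval containing $t$
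contributes at most $\tau/\ep\le\rho^{1-2\eta}$. As $\eta<1/8$, we obtain
\begin{equation}\label{approx}
|A(K,t,\ep)-\Lambda_j(K,t)|\le C\,2^{-j\eta/5}
\end{equation}
for all $K\in\cK$, all $t\le1$ and all $\ep$ in the range \eqref{range}.

For large $j$ the ranges \eqref{range} for $j$ and $j+1$ overlap. Hence
$|\Lambda_{j+1}-\Lambda_j|\le C2^{-j\eta/5}$ on $\Omega_j\cap\Omega_{j+1}$, and almost
surely $\Lambda_j$ converges uniformly in $K$ and $t\le1$. Calling the limit $L$, we have
\begin{equation}\label{lambda}
|\Lambda_j(K,t)-L(K,t)|\le C\,2^{-j\eta/5}\qquad\text{on }\bigcap_{i\ge j}\Omega_i .
\end{equation}
Every small $\ep$ lies in one of the ranges \eqref{range}, and there $\rho\le\ep^{1/2}$.
So \eqref{approx} and \eqref{lambda} give \eqref{rate}, with $b=\eta/10$, for all $\ep$
up to a random $\ep_0>0$. Since $A(K,t,\ep)\le1/\ep$, it follows that $L^*(1)<\infty$,
and then that \eqref{rate} holds for all $\ep\le1$ with a larger $Z$. By Brownian scaling,
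the limit in \eqref{defL} exists and is bounded on every finite time interval.

Finally we prove \eqref{holder}. By \eqref{rate},
$|L(K,t)-L(K,s)|\le|t-s|/\ep+2Z\ep^b$, and we take $\ep=|t-s|^{1/2}$. Next let
$d_H(K,K')=\ep^2$ with $0<\ep\le1/2$. Then
\[
\{z:\ep^2<\dist(z,K)\le\ep\}\subset\{z:0<\dist(z,K')\le\ep+\ep^2\}.
\]
Comparing the occupation times of these sets by \eqref{rate}, we get
\[
(\ep-\ep^2)L(K,t)\le(\ep+\ep^2)L(K',t)+6Z\ep^{1+b}.
\]
Hence $L(K,t)-L(K',t)\le2\ep L^*(1)+6Z\ep^b$, and the same holds with $K$ and $K'$
exchanged. For $d_H(K,K')>1/4$ use $L^*(1)<\infty$. $\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{tail}.} By scaling, $L^*(t)$ has the law of
$\sqrt t\,L^*(1)$. By Theorem \ref{main}, $L^*$ is continuous. Since $\cK$ is translation
invariant, $L^*(s+t)-L^*(s)$ is at most the value of $L^*(t)$ for the path
$W(s+\cdot)-W(s)$.

Choose $x_0$ with $\PP(L^*(1)\ge x_0)\le1/2$. The strong Markov property, at the times
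when $L^*$ reaches the multiples of $x_0$, gives $\PP(L^*(1)\ge kx_0)\le2^{-k}$. Thus
$\EE\exp(cL^*(1))\le e$ for some $c>0$. Cutting $[0,N]$ into unit intervals, we get
\[
\EE\exp\big(c\sqrt N\,L^*(1)\big)=\EE\exp(cL^*(N))\le e^N,\qquad N=1,2,\dots
\]
So $\PP(L^*(1)\ge x)\le\exp(N-cx\sqrt N)$. For $x\ge2/c$ take
$N=\lfloor c^2x^2/4\rfloor$. $\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{func}.} We bound the Laplacian from below by the
determinant of the Hessian, as in the transport proof of the isoperimetric inequality (see
\cite{V03}, Chapter 6). Almost surely the compact set $W([0,1])$ has volume zero. Let $U$
be a bounded open set containing it, and take $f$ from Fact 3. The distributional Laplacian
of a convex function dominates the trace of its pointwise Hessian. By the inequality of
arithmetic and geometric means,
\[
\Delta f\ge d\,\big({\rm vol}(B(0,1))/{\rm vol}(U)\big)^{1/d}\qquad\text{in }U .
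\]
Convolve $f$ with a smooth probability density of sufficiently small support. The result
is smooth, convex and $1$-Lipschitz, and it satisfies the same inequality at every point
of $W([0,1])$. Now let ${\rm vol}(U)\to0$. $\Box$

\section{Proofs of the results on random walk}

Let $S$ be as in Theorem \ref{inv}, coupled with $W$ by Fact 2. Constants may now depend
on $R$. Given a large $n$, put $\ep=n^{-1/2}$ and choose $j$ so that \eqref{range} holds.
We apply the construction of Section 3 to the Brownian motion $W_n(t)=\ep W(nt)$; the
symbols $\Omega_i$, $\ell_I$ and $\Lambda_j$ now refer to $W_n$. With probability tending
to one, $\bigcap_{i\ge j}\Omega_i$ occurs and
\begin{equation}\label{kmt}
\sup_{t\le n}|S_{\lfloor t\rfloor}-W(t)|\le(\log n)^2 .
\end{equation}

Put $r=\rho\sqrt n$. Then $\rho^{-\eta}\le r\le\rho^{-2\eta}$, so that $r\ge n^{\eta/4}$
and $\rho^{-\kappa}\le r^{0.01}$. The block $J_I=\{k\in\Z:k/n\in I\}$ has at most
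$2n\tau\le r^2$ elements. The occupation density of $u\cdot W$ on $nI$ is
$\tilde\ell_I(u,y)=\sqrt n\,\ell_I(u,\ep y)$. On $\Omega_j$, statement (ii) gives
\begin{equation}\label{tilde}
\tilde\ell_I(u,y)\le r^{1.01},\qquad
|\tilde\ell_I(u,y)-\tilde\ell_I(u,y')|\le2r^{0.885}\quad\text{if }|y-y'|\le2\sqrt r .
\end{equation}

For a unit vector $u$ let $\psi_u(y)=\EE|y+u\cdot X_1|-|y|$. This function is nonnegative,
vanishes for $|y|\ge R$, and has integral $\EE(u\cdot X_1)^2=1$. Define
\[
\lambda_I(u,y):=\sum_{k\in J_I}\psi_u(u\cdot S_k-y).
\]
For any interval $D$ with endpoints $y\le y'$ we then have
\begin{equation}\label{slab}
\int_{y+R}^{y'-R}\lambda_I(u,v)\,dv\le\#\{k\in J_I:u\cdot S_k\in D\}
\le\int_{y-R}^{y'+R}\lambda_I(u,v)\,dv ,
\end{equation}
where the first integral is read as zero if $y'-y<2R$.

\begin{lemma}\label{disc}
With probability tending to one, $|\lambda_I(u,y)-\tilde\ell_I(u,y)|\le r^{0.9}$ for all
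$I$, $u$ and $y$.
\end{lemma}

\noindent{\bf Proof:} Fix $I$ and $u$, and write $J_I=\{k_0,\dots,k_1-1\}$. We have
\[
\lambda_I(u,y)=|u\cdot S_{k_1}-y|-|u\cdot S_{k_0}-y|-\sum_{k\in J_I}D_k(y),
\]
where $D_k(y)=|u\cdot S_{k+1}-y|-|u\cdot S_k-y|-\psi_u(u\cdot S_k-y)$ are martingale
differences bounded by $2R$. Burkholder's inequality gives
$\|\lambda_I(u,y)\|_p\le C_pr$ for $p\ge2$.

Let $y\le y'\le y+\sqrt r$. Then $D_k(y)=D_k(y')$ unless $u\cdot S_k\in[y-R,y'+R]$. By
\eqref{slab}, the number of such $k\in J_I$ has $L^p$ norm at most $C_pr^{3/2}$. A second
use of Burkholder's inequality gives
$\|\lambda_I(u,y)-\lambda_I(u,y')\|_p\le C_pr^{3/4}$. Hence the mean $\bar\lambda_I(u,y)$
of $\lambda_I(u,\cdot)$ over $[y,y+\sqrt r]$ satisfies
\[
\|\lambda_I(u,y)-\bar\lambda_I(u,y)\|_p\le C_pr^{3/4}.
\]
Both functions vanish for $|y|>Cn$ and are $Cn^2$-Lipschitz in $(u,y)$. There are at most
$n$ intervals $I$, and $r\ge n^{\eta/4}$. Apply Markov's inequality with a large $p$ at the
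points of an $n^{-3}$-net of polynomial size. With probability tending to one, we get
$|\lambda_I-\bar\lambda_I|\le r^{0.8}$ for all $I,u,y$.

By \eqref{slab} and \eqref{kmt}, and allowing for the two ends of the block,
\[
\int_{y+\Delta}^{y+\sqrt r-\Delta}\tilde\ell_I(u,v)\,dv-2
\le\sqrt r\,\bar\lambda_I(u,y)
\le\int_{y-\Delta}^{y+\sqrt r+\Delta}\tilde\ell_I(u,v)\,dv+2,
\]
where $\Delta=R+(\log n)^2$. Now \eqref{tilde} gives
$|\bar\lambda_I-\tilde\ell_I|\le Cr^{0.885}$. $\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{inv}.} Work on the event where
$\bigcap_{i\ge j}\Omega_i$, \eqref{kmt} and the conclusion of Lemma \ref{disc} hold. Let
$K\in\cK$ and $1\le w\le\log n$. By Lemma \ref{caps}, $\xi(K,w,n)$ is the sum over $e$ and
$I$ of
\[
Q_{e,I}:=\sum_{k\in J_I}\chi_e(\nu_{K_e}(S_k))\,\one\{0<\dist(S_k,K_e)\le w\}.
\]
Classify the intervals as in Section 3, for the path $W_n$ and the set
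$(\ep K)_e=\ep K_e$. Since $w+(\log n)^2\le r$, inactive intervals have $Q_{e,I}=0$. By
\eqref{count}, the sharp intervals contribute at most
$Cn\rho^{7/5}\le C\sqrt n\,\rho^{2/5-2\eta}$ in total.

Let $I$ be flat, and put $y=y_I\sqrt n$. For $k\in J_I$ we have
$\ep S_k\in B(z_I,3\rho)$. Also $\theta\sqrt n=\theta/\ep\le1$. By \eqref{sandwich},
\[
\one\{0<u_I\cdot S_k-y\le w-1\}\le\one\{0<\dist(S_k,K_e)\le w\}
\le\one\{-1<u_I\cdot S_k-y\le w\}.
\]
By \eqref{normal}, the weights in $Q_{e,I}$ differ from $\chi_e(u_I)$ by at most
$C\rho^a\le Cr^{-4}$. So \eqref{slab}, Lemma \ref{disc} and \eqref{tilde} give
\[
\big|Q_{e,I}-w\,\chi_e(u_I)\tilde\ell_I(u_I,y)\big|
\le(2R+1)\chi_e(u_I)\tilde\ell_I(u_I,y)+Cwr^{0.9}.
\]
For each $e$ there are at most $\rho^{-1-\kappa}\le\sqrt n\,r^{-0.99}$ flat intervals. The
last terms therefore add up to at most $Cw\sqrt n\,r^{-0.09}$. The sum of
$\chi_e(u_I)\tilde\ell_I(u_I,y)$ over all $e$ and all flat $I$ is
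$\sqrt n\,\Lambda_j(\ep K,1)$. By \eqref{lambda} and scaling, this differs from the local
time $L(K,n)$ of $W$ by at most $C\sqrt n\,\rho^{\eta/5}$. Since $\rho\le n^{-1/4}$ and
$r\ge n^{\eta/4}$, the theorem follows. $\Box$

\bigskip
\noindent{\bf Proof of Corollary \ref{cor}.} Divide the estimate of Theorem \ref{inv} by
$w_n\sqrt n$, take the supremum over $K$, and recall that $L^*(n)/\sqrt n$ has the law of
$L^*(1)$. $\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{srw}.} In the definition of $\xi^*(n)$, a convex set
may be replaced by the convex hull of its lattice points in $B(0,n+1)$. So it is enough to
consider $K\in\cK$. The walk $\sqrt d\,S$ satisfies the conditions of Theorem \ref{inv}.
Taking $w=\sqrt d$ there shows that $\xi^*(n)/\sqrt n$ is tight. Choose $x_0\ge1$ with
$\PP(\xi^*(m)\ge x_0\sqrt m)\le1/2$ for all $m\ge1$.

The sequence $\xi^*$ increases by at most one at each step, and $\xi^*(k+m)-\xi^*(k)$ is at
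most the value of $\xi^*(m)$ for the walk $S_{k+\cdot}-S_k$. The strong Markov property
gives $\PP(\xi^*(m)\ge k\lceil x_0\sqrt m\rceil)\le2^{-k}$. Hence there is $c\in(0,1)$ with
$\EE\exp(c\,\xi^*(m)/\sqrt m)\le e$ for all $m$. Cutting time into blocks of length
$m\le n$, we get
\[
\PP\big(\xi^*(n)\ge x\sqrt n\,\big)\le\exp\big(2n/m-cx\sqrt{n/m}\,\big).
\]
For $4/c\le x\le\sqrt n$ take $m=\lceil16n/(cx)^2\rceil$. Then
$cx/8\le\sqrt{n/m}\le cx/4$, and the right side is at most $\exp(-c^2x^2/16)$. For
$x>\sqrt n$ the probability is zero. This proves the tail bound, and with it the upper
bound on the mean.

The Borel--Cantelli lemma along $n=2^k$, together with monotonicity, shows that the upper
limit in the theorem is finite. The half-space $\{z_1\le-1\}$ gives $\xi^*(n)\ge\xi_0(n)$.
So $\EE\,\xi^*(n)\ge c\sqrt n$ by the local central limit theorem, and the upper limit is
positive by Theorem D. Changing finitely many steps only translates the rest of the path,
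and therefore changes $\xi^*(n)$ by a bounded amount. By Kolmogorov's zero-one law the
upper limit is a constant. $\Box$

\section{A further consequence and some questions}

\noindent{\bf 5.1 Visits to edges and corners.}

\medskip
\noindent Call a point of $K\in\cK$ {\it singular} if $K$ has two linearly independent
outer normals there. A convex set chosen after the path may have singular points on the
path. Lemma \ref{time} shows that it cannot have many.

\begin{corollary}
Almost surely, for all $K\in\cK$ simultaneously, the set $\{t\le1:W(t)\in\partial K\}$ has
upper box dimension at most $1/2$, and the set of $t\le1$ for which $W(t)$ is a singular
point of $K$ has Hausdorff dimension zero.
\end{corollary}

\noindent{\bf Proof:} Use the intervals $I$ of Section 3, and Lemma \ref{time} for a
sequence of values of $\kappa$ tending to zero. A point $z\in\partial K$ has an outer unit
normal $u$. If $\chi_e(u)>0$, then $z$ lies on the graph $\Gamma_g$ bounding $K_e$. For
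large $j$, the number of intervals in which $W$ meets $\Gamma_g$ is at most
$T(\Gamma_g,2\rho)/\tau\le2Zj^2\rho^{-1-\kappa}$. This gives the first statement.

If $z=(x,g(x))$ is singular, then $K$ has other outer unit normals at $z$ arbitrarily close
to $u$. These are also normals of $K_e$, so $g$ has two subgradients $p\ne p'$ at $x$, and
$\beta_g(x,r)\ge c|p-p'|$ for all $r$. For each integer $i\ge1$ and each $a>0$, the set of
points of $\Gamma_g$ with $\inf_r\beta_g(x,r)\ge1/i$ lies in $\Sigma_g(2\rho,a)$ for all
large $j$. So $W$ meets this set in at most $4Zj^2\rho^{-\kappa}$ intervals. The
corresponding set of times has box dimension zero. Now take the union over $i$ and $e$.
$\Box$

\bigskip
\noindent{\bf 5.2 Open questions.}

\medskip
1. Lemma \ref{cone} is proved by compactness, so we obtain no explicit value of $b(d)$.
What is the best H\"older exponent of $K\mapsto L(K,1)$? Does it tend to zero as
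$d\to\infty$?

\medskip
2. A flat piece of a hyperplane is counted from both sides in \eqref{defL}. This gives
$\PP(L^*(1)\ge x)\ge\exp(-(1+o(1))x^2/8)$. Is the constant $1/8$ exact in every dimension?
We also do not know the value of $c_d$ in Theorem \ref{srw}, or how $\EE L^*(1)$ grows with
$d$.

\medskip
3. Theorem \ref{inv} assumes bounded steps. If the steps have only mean zero and finite
variance, is the largest number of entrances into a convex set still $O(\sqrt n)$ in
probability?

\end{document}
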